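\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ma}{M\!a^4}
\newcommand{\Ftwo}{\mathbb{F}_2}

\begin{document}
\title{Compact Contractible $4$-Manifolds That Do Not Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension other than four, a compact contractible manifold is a union of two balls that meet in a ball. We give two obstructions to such a splitting in dimension four. They apply to PL balls, and to arbitrary topological balls whose interiors relative to the manifold cover it. If a compact contractible $4$-manifold $M$ is such a union of two balls, whatever their intersection, then every prime summand of $\partial M$ is Haken. If the intersection is a ball, then the Casson invariant of $\partial M$ vanishes as well. It follows that no Mazur manifold splits in this way, which answers a question of Ancel, Guilbault and Sparks for these splittings. Mazur's original example is not even a union of two PL balls.
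\end{abstract}
\maketitle

\section{Introduction}

Manifolds are topological unless we call them piecewise linear (PL), except that $3$-manifolds always carry their PL structures. We write $\approx$ for homeomorphism. A \emph{homology ball} is a compact $4$-manifold with the integral homology of a point. We denote manifold interior by $\intr$. For $A\subset M$ we denote by $\Int A$ the interior of $A$ as a subset of $M$, which may contain points of $\partial M$.

\begin{defn}
A \emph{splitting} of a compact $n$-manifold $M$ is a decomposition $M=A\cup B$ in which $A$, $B$ and $A\cap B$ are closed $n$-balls. A decomposition $M=A\cup B$ into closed sets is \emph{overlapping} if $M=\Int A\cup\Int B$.
\end{defn}

The pieces of an overlapping decomposition need not be locally flat. Every splitting into PL balls can be thickened to an overlapping splitting (Proposition \ref{PL}).

Work of Ancel and Guilbault \cite{AG} gives every compact contractible manifold of dimension at least five an overlapping splitting. In dimensions at most three such a manifold is a ball. Sparks \cite{Spa} constructed infinitely many compact contractible $4$-manifolds that split, and asked whether Mazur's manifold does. We show that dimension four is exceptional. Our first obstruction assumes nothing about the intersection of the two balls.

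\begin{thm}\label{haken}
If a compact contractible $4$-manifold $M$ is an overlapping union of two $4$-balls, then every prime summand of $\partial M$ is Haken.
\end{thm}

Here $S^3$ is understood to have no prime summands. The second obstruction comes from a sum formula for the Casson invariant $\lambda$.

\begin{thm}\label{casson}
Let an oriented homology ball $M$ be an overlapping union of homology balls $A$ and $B$. Then $C=A\cap B$ is a homology ball and, with the orientations inherited from $M$,
\[\lambda(\partial M)=\lambda(\partial A)+\lambda(\partial B)-\lambda(\partial C).\]
In particular, if $M$ has an overlapping splitting then $\lambda(\partial M)=0$.
\end{thm}

As in \cite{Spa}, a \emph{Mazur manifold} is obtained by attaching a $2$-handle to $S^1\times\mathbb{B}^3$ along Mazur's curve with any framing, and $\Ma$ is the one with Mazur's own framing \cite{Maz}.

\begin{thm}\label{mazur}
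\emph{(a)} No Mazur manifold has an overlapping splitting. In particular, none splits into PL balls.

\emph{(b)} $\Ma$ is not an overlapping union of two $4$-balls. Nor is it a union of two $4$-balls one of which is PL.

\emph{(c)} Infinitely many topologically distinct compact contractible PL $4$-manifolds have the properties in \emph{(b)}.
\end{thm}

The three handles of $\Ma$ are PL balls that cover it, so (b) is sharp. Our results settle Sparks's question in the PL category. In the topological category they leave open the possibility of a splitting of $\Ma$ that is not overlapping and in which both balls are wild. See Question \ref{wild}.

\section{Background and History}

\subsection{Preliminary Results}

Let $M$ be a compact PL $4$-manifold with a fixed triangulation. For a simplex $\sigma$, let $D(\sigma)$ be the closed star of its barycenter in the second barycentric subdivision. For a subcomplex $K$, the set $N(K)=\bigcup_{\sigma\in K}D(\sigma)$ is a regular neighborhood of $K$. It is a compact $4$-manifold that collapses to $K$, and it is a ball if $K$ is collapsible \cite[Chapter 3]{RoSa}. This thickening is the one used in \cite[Section 4.1]{Spa} to construct splittings.

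\begin{prop}\label{PL}
For subcomplexes $K$ and $L$, the manifold $N(K\cup L)$ is the overlapping union of $N(K)$ and $N(L)$, and $N(K)\cap N(L)=N(K\cap L)$. Hence, if $M$ splits into PL balls, it has an overlapping splitting.
\end{prop}

\begin{proof}
The sets $D(\sigma)$ and $D(\tau)$ meet only when one of $\sigma,\tau$ is a face of the other. So for each point $x$, the simplices $\sigma$ with $x\in D(\sigma)$ form a chain. If this chain meets both $K$ and $L$, its smallest member lies in $K\cap L$. This gives the formula for the intersection.

If $x\in N(K\cup L)$, consider the largest member of the chain that lies in $K\cup L$, and say it lies in $K$. Then all members that lie in $K\cup L$ lie in $K$, so $N(K\cup L)$ and $N(K)$ agree near $x$. The last assertion holds because PL balls are collapsible.
\end{proof}

\begin{note}\label{onetame}
Suppose $M=A\cup B$ is any union of two balls, and $A\subset\Int A'$ for some ball $A'\subset M$. Then $M=A'\cup B$ is overlapping, since $M-A\subset\Int B$. This applies when $A$ is a PL ball, with $A'=N(A)$ and no condition on $B$.
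\end{note}

\begin{defn}
A \emph{division} of a closed $3$-manifold $\Sigma$ is a decomposition $\Sigma=P\cup_S Q$ into compact PL $3$-submanifolds with $P\cap Q=\partial P=\partial Q=S$. Any of $P,Q,S$ may be disconnected or empty.
\end{defn}

If a compact $4$-manifold $M$ is an overlapping union $A\cup B$, there is a division
\begin{equation}\label{division}
\partial M=P\cup_S Q\quad\text{with}\quad P\subset\Int A,\quad Q\subset\Int B.
\end{equation}
Indeed, take for $P$ a PL manifold neighborhood of the compact set $\partial M-\Int B$ inside the open set $\partial M\cap\Int A$.

If $A\subset M$ is a $4$-manifold, invariance of domain gives $\intr A\subset\Int A\cap\intr M$ and
\begin{equation}\label{domain}
\partial M\cap\Int A=\partial A\cap\Int A.
\end{equation}
This set is open in both $\partial M$ and $\partial A$.

Let $Q$ and $Q'$ be compact $3$-manifolds with the same boundary $S$. A \emph{homology cobordism} from $Q$ to $Q'$ is a compact $4$-manifold $Y$ with $\partial Y=Q\cup(S\times[0,1])\cup Q'$ and $H_*(Y,Q)=H_*(Y,Q')=0$. Both obstructions start from the following lemma.

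\begin{lemma}\label{push}
Let $A\subset M$ be homology balls and let $\partial M=P\cup_S Q$ be a division with $P\subset\Int A$. Then there is a homology cobordism $Y$ from $Q$ to $Q'=\partial A-\intr P$. If $M$ is contractible and $A$ is a ball, then $Y$ can be chosen so that $\partial M\cup_Q Y$ is simply connected.
\end{lemma}

\begin{proof}
Choose a collar $\partial A\times[0,2]$ in $A$, with $\partial A\times\{0\}=\partial A$. Put $A_0=A-(\partial A\times[0,1))$ and $V=M-\intr A_0$. Then $V$ is a compact orientable manifold with boundary $\partial M\sqcup\partial A_0$. Excision gives $H_*(V,\partial A_0)=H_*(M,A_0)=0$, and duality gives $H_*(V,\partial M)=0$.

Let $O$ be the set in (\ref{domain}). It contains $P$. The product $O\times[0,1]$ is open in $A\cap V$ and lies in $\Int A$, so it is open in $V$. Therefore
\[Y=V-(\intr P\times[0,1])\]
is a compact manifold with boundary $Q\cup(S\times[0,1])\cup(Q'\times\{1\})$. Collapsing $P\times[0,1]$ from one end or the other deformation retracts $V$ onto $\partial M\cup Y$ or onto $\partial A_0\cup Y$. By excision, $H_*(Y,Q)$ and $H_*(Y,Q'\times\{1\})$ vanish. Finally, if $A$ is a ball then so is $A_0$, and $\pi_1(\partial M\cup Y)\cong\pi_1(V)\cong\pi_1(M)$.
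\end{proof}

\subsection{Earlier Work}

Glaser \cite{Gla} found the first compact contractible $4$-manifold, other than the ball, that splits. Interest in splittings returned when Gabai \cite{Gab} wrote the Whitehead manifold as a union of two copies of $\mathbb{R}^3$ meeting in a third. Sparks's examples, the Jester's manifolds, split because they have a spine made of two collapsible pieces with collapsible intersection.

Mazur manifolds have dunce hat spines \cite{Zee}, and Ancel and Sparks \cite{AS} proved that the dunce hat has no such decomposition. As they point out, this does not obstruct a splitting of the manifold, since the $4$-ball also has a dunce hat spine. In 2026 Calcut and Du \cite{CD} recorded as open the question, which they attribute to Ancel, Guilbault and Sparks, of whether any Mazur manifold splits. We know of no earlier obstruction to splitting a compact contractible PL $4$-manifold.

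The proof of Theorem \ref{haken} builds on the degree argument of Gerstenhaber and Rothaus \cite{GR} for solving equations in unitary groups. That argument extends representations over homology cobordisms without $3$-handles, as in the work of Gordon \cite{Gor} and of Daemi, Lidman, Vela-Vick and Wong \cite{DLVW}. We have no control over handles in Lemma \ref{push}, so we need a version that allows additional relations. For this we treat representation spaces as real algebraic sets, as Agol \cite{Ago} did for ribbon concordance. Theorem \ref{casson} rests on Lescop's sum formula \cite{Les98}.

\section{Extending Unitary Representations}

\begin{thm}\label{extend}
Let $F$ be a free group of finite rank and $G$ a finitely presented group with $H_2(G)=0$. Let $j:F\to G$ induce an isomorphism on $H_1$. Then the restriction map
\[j^*:\Hom(G,U(n))\to\Hom(F,U(n))\]
is onto for every $n$.
\end{thm}

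Let $a_1,\dots,a_g$ be a basis of $F$. We may assume $g\geq1$ and $n\geq2$, the other cases being immediate. Put
\[R=\Hom(G,U(n)),\qquad \mathbf{U}=\Hom(F,U(n))=U(n)^g,\qquad d=\dim\mathbf{U}.\]
Let $\theta\in R$ and $e\in\mathbf{U}$ be the trivial representations. We will find a mod $2$ cycle in $R$ that passes through $\theta$ and maps to $\mathbf{U}$ with odd degree.

\subsection{Near the Trivial Representation}

The first step is an analytic form of Stallings' argument on lower central series \cite{Sta}.

\begin{lemma}\label{local}
The map $j^*$ carries a neighborhood of $\theta$ in $R$ homeomorphically onto a neighborhood of $e$ in $\mathbf{U}$.
\end{lemma}

\begin{proof}
Write $G=L/N$, where $L$ is free on $a_1,\dots,a_g,x_1,\dots,x_k$, each $a_i$ represents $j(a_i)$, and $N$ is normally generated by $r_1,\dots,r_l$. Since $j$ is onto on $H_1$, the vectors of exponent sums of the $x$'s in the relators span $\mathbb{Z}^k$. Permuting, inverting and multiplying relators performs row operations on these vectors. So we may assume that the vectors of $r_1,\dots,r_k$ form the standard basis and that the others are zero.

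Since $j$ is injective on $H_1$, each $r_i$ with $i>k$ also has exponent sum zero in every $a$. Hopf's formula and $H_2(G)=0$ now give
\begin{equation}\label{hopf}
r_i\in N\cap[L,L]=[N,L]\qquad(i>k).
\end{equation}

For $z\in\Hom(L,U(n))=U(n)^{g+k}$ and $w\in L$, put $|w|=\|z(w)-1\|$, using the operator norm. Then
\[|uv|\leq|u|+|v|,\qquad |uvu^{-1}|=|v^{-1}|=|v|,\qquad |[u,v]|\leq2|u||v|.\]
Let $\epsilon$ be the largest value of $|\cdot|$ on the generators of $L$, and let $m=\max_i|r_i|$. Fix an expression of each relator in (\ref{hopf}) as a product of commutators of elements of $N$ with elements of $L$. The inequalities above yield a constant $c$, independent of $z$, such that $|r_i|\leq c\epsilon m$ for $i>k$. If $c\epsilon<1$ and $z$ kills $r_1,\dots,r_k$, it follows that $m\leq c\epsilon m$, and so $m=0$.

Thus, near $\theta$, the set $R\subset U(n)^{g+k}$ is defined by the equations $r_1=\dots=r_k=1$ alone. At $\theta$ the derivative of $(r_1,\dots,r_k)$ with respect to $(x_1,\dots,x_k)$ is the identity. The implicit function theorem completes the proof.
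\end{proof}

\subsection{A Cycle of Odd Degree}

We use two facts from real algebraic geometry. A semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}. A compact real algebraic set $Z$ of dimension $d$ has a \emph{fundamental class} $[Z]\in H_d(Z;\Ftwo)$, represented by the sum of all $d$-simplices in any semialgebraic triangulation (\cite{BH}, \cite[Section 11.3]{BCR}).

The matrix entries of the generators exhibit $R$ as a compact real algebraic subset of a Euclidean space, on which $U(n)$ acts orthogonally by conjugation. Let $O$ be the intersection of $R$ with a small open ball centered at $\theta$. By Lemma \ref{local} it is a $d$-manifold. Its Zariski closure $Z\subset R$ is a compact algebraic set of dimension $d$. Conjugation preserves $O$, so it preserves $Z$ and $[Z]$.

The image of $[Z]$ in $H_d(Z,Z-\{z\};\Ftwo)=\Ftwo$ is a locally constant function of $z\in O$. It is nonzero at interior points of $d$-simplices, which are dense in $O$. Hence it is nonzero at $\theta$.

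Let $f:Z\to\mathbf{U}$ be the restriction of $j^*$. The next lemma is an application of Borel's localization argument in equivariant cohomology.

\begin{lemma}\label{odd}
$f_*[Z]\neq0$ in $H_d(\mathbf{U};\Ftwo)$.
\end{lemma}

\begin{proof}
All coefficients are $\Ftwo$. Let $D\subset U(n)$ be the group of diagonal matrices with entries $\pm1$, acting by conjugation. The equivariant cohomology groups $H_D^*$ are modules over $\Lambda=H^*(BD)=\Ftwo[t_1,\dots,t_n]$.

Since $H^q(Z)=0$ for $q>d$, the Serre spectral sequence of $ED\times_DZ\to BD$ has an edge homomorphism $H_D^p(Z)\to H^{p-d}(D;H^d(Z))$. Following it by evaluation on the invariant class $[Z]$ gives a $\Lambda$-linear map
\[I:H_D^p(Z)\to\Lambda^{p-d}.\]
For $p=d$, this map restricts a class to the fiber $Z$ and evaluates it on $[Z]$. We also apply $I$ to relative classes, through their images in $H_D^*(Z)$.

Let $u\in H_D^d(\mathbf{U},\mathbf{U}-\{e\})$ be the equivariant Thom class of the fixed point $e$. It restricts to the generator of $H^d(\mathbf{U})$, so we must show that $I(f^*u)=1$. By Lemma \ref{local}, $f^{-1}(e)=\{\theta\}\sqcup K$ with $K$ compact and $D$-invariant. Accordingly
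\[f^*u=u_0+u_1,\qquad u_0\in H_D^d(Z,Z-\{\theta\}),\quad u_1\in H_D^d(Z,Z-K).\]
Since $f$ is a local homeomorphism at $\theta$ and $[Z]$ is nonzero there, $I(u_0)=1$.

A representation by diagonal matrices factors through $H_1(G)\cong H_1(F)$. So $\theta$ is the only diagonal representation in $f^{-1}(e)$, and $K$ lies in the invariant open set $\Omega\subset Z$ of nondiagonal representations. The off-diagonal entries of the generators define an equivariant map $\Omega\to E-\{0\}$, where $E$ is a real representation of $D$. This $E$ is a sum of lines, on each of which $\operatorname{diag}(\delta_1,\dots,\delta_n)$ acts by $\delta_i\delta_{i'}$ for some $i\neq i'$. Its top Stiefel--Whitney class $w\in\Lambda$ is a product of factors $t_i+t_{i'}$, so $w\neq0$.

Over $ED\times_D\Omega$ the bundle associated to $E$ has a nowhere zero section, so $w$ vanishes in $H_D^*(\Omega)$. By excision, $H_D^*(Z,Z-K)\cong H_D^*(\Omega,\Omega-K)$ is a module over $H_D^*(\Omega)$. Therefore $wu_1=0$, and $wI(u_1)=I(wu_1)=0$. It follows that $I(u_1)=0$ and $I(f^*u)=1$.
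\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
The space $\mathbf{U}$ is a closed connected $d$-manifold, so the complement of any point in it has trivial $H_d$. By Lemma \ref{odd}, $f$ cannot miss a point.
\end{proof}

\begin{cor}\label{cobordism}
Let $Y$ be a homology cobordism from a connected $3$-manifold $Q$. If $\rho:\pi_1(Q)\to U(n)$ factors through a free group, then $\rho$ extends over $\pi_1(Y)$.
\end{cor}

\begin{proof}
Write $\rho=\sigma\circ\phi$ with $\phi:\pi_1(Q)\to F$ and $F$ free. Replacing $F$ by the image of $\phi$, we may assume that it has finite rank. Realize $\phi$ by a map from $Q$ to a wedge of circles $W$, and attach the mapping cylinder to $Y$ along $Q$. The resulting space $Y'$ has $H_*(Y',W)\cong H_*(Y,Q)=0$.

The group $G=\pi_1(Y')$ is finitely presented by van Kampen's theorem, and $F\to G$ is an isomorphism on $H_1$. Also $H_2(G)=0$, as it is a quotient of $H_2(Y')=0$. By Theorem \ref{extend}, $\sigma$ extends to $G$. Compose this extension with $\pi_1(Y)\to G$.
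\end{proof}

\section{Unions of Two Balls}

\begin{defn}
Let $\Sigma$ be a connected $3$-manifold and $X$ a compact submanifold. A homomorphism defined on $\pi_1(\Sigma)$ is \emph{free on} $X$ if, for each component $X_0$ of $X$, its composition with $\pi_1(X_0)\to\pi_1(\Sigma)$ factors through a free group. The choice of base paths does not affect this condition.
\end{defn}

\subsection{The Part of the Boundary Outside a Ball}

\begin{prop}\label{notfree}
Let $M$ be a compact contractible $4$-manifold, $A\subset M$ a $4$-ball, and $\partial M=P\cup_SQ$ a division with $P\subset\Int A$. If $\rho:\pi_1(\partial M)\to U(n)$ is free on $Q$, then $\rho$ is trivial.
\end{prop}

\begin{proof}
Let $Y$ be given by Lemma \ref{push}. Each component $Y_i$ of $Y$ is a homology cobordism from a single component $Q_i$ of $Q$. Let $\xi$ be the flat bundle over $\partial M$ with holonomy $\rho$. By Corollary \ref{cobordism} there is a flat bundle over $Y_i$ whose restriction to $Q_i$ is isomorphic, as a flat bundle, to $\xi|Q_i$. Gluing these bundles to $\xi$ extends it to a flat bundle over $\partial M\cup_QY$. That space is simply connected, so the holonomy of $\xi$ is trivial.
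\end{proof}

\subsection{Divisions of Non-Haken Manifolds}

A closed orientable $3$-manifold is \emph{Haken} if it is irreducible and contains an embedded closed orientable surface of positive genus whose fundamental group injects.

\begin{prop}\label{oneside}
Let $\Sigma=\Sigma_1\#\Sigma_2$ be a homology $3$-sphere, where $\Sigma_1$ is irreducible and not Haken. Let $q:\pi_1(\Sigma)\to\pi_1(\Sigma_1)$ be the projection. For every division $\Sigma=P\cup_SQ$, the homomorphism $q$ is free on $P$ or free on $Q$.
\end{prop}

\begin{proof}
Suppose $\Delta$ is a properly embedded disk in one of the two sides, say $P$. Moving a regular neighborhood of $\Delta$ from $P$ to $Q$ gives a new division $P^*\cup Q^*$. We call this a \emph{surgery}.

If $q$ is free on $Q^*$, it is free on the subset $Q$. Suppose $q$ is free on $P^*$. Since $P$ is $P^*$ with a $1$-handle attached, the group of the component containing the handle is the free product of the groups of two components of $P^*$, or of one such group and $\mathbb{Z}$. A free product of free groups is free, so $q$ is free on $P$. It is therefore enough to prove the proposition after any finite sequence of surgeries.

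Write $\Sigma=\Sigma_1^\circ\cup\Sigma_2^\circ$, where the punctured summands meet in a $2$-sphere transverse to $S$. By surgeries along innermost disks in this sphere, make $S$ disjoint from it. Now $S_1=S\cap\Sigma_1^\circ$ is a closed surface in $\Sigma_1=\Sigma_1^\circ\cup\mathbb{B}^3$.

Suppose $S_1$ has a component of positive genus. Its group does not inject into $\pi_1(\Sigma_1)$. By van Kampen's theorem and the normal form theorem for amalgamated products, the group of some component of $S_1$ then fails to inject into that of an adjacent piece of $\Sigma_1$ cut along $S_1$. The Loop Theorem gives a disk that meets $S_1$ exactly in its boundary, an essential curve on $S_1$. We may isotope this disk off $\mathbb{B}^3$ and perform surgery along it. This lowers the sum of the squares of the genera of the components of $S_1$. So after finitely many surgeries $S_1$ consists of spheres.

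Any two components of $\Sigma_1-S_1$ are separated by one of these spheres, so by irreducibility one of the two lies in a ball. Hence at most one component of $\Sigma_1-S_1$ carries a loop that is essential in $\Sigma_1$. The homomorphism $q$ is induced by a map that is the identity on $\Sigma_1^\circ$ and sends $\Sigma_2^\circ$ into $\mathbb{B}^3$. It is trivial on the components of $\Sigma-S$ that lie in $\Sigma_2^\circ$, and the other components are mapped into distinct components of $\Sigma_1-S_1$. So $q$ is nontrivial on at most one component of $\Sigma-S$. It is then trivial on every component of one of $P$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haken}]
Let $M=A\cup B$ be an overlapping union of balls, and suppose that $\partial M$ has a prime summand $\Sigma_1$ that is not Haken. Then $\Sigma_1$ is an irreducible homology sphere other than $S^3$. By geometrization its fundamental group is nontrivial and residually finite (see \cite{Hem,AFW}). The regular representation of a nontrivial finite quotient gives a nontrivial homomorphism $\sigma:\pi_1(\Sigma_1)\to U(n)$. With $q$ as above, $\rho=\sigma\circ q$ is nontrivial.

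Choose a division as in (\ref{division}). By Proposition \ref{oneside}, $\rho$ is free on $Q$ or on $P$. The first case contradicts Proposition \ref{notfree} for the ball $A$, and the second contradicts it for the ball $B$.
\end{proof}

\section{The Casson Invariant}

\subsection{A Theorem of Lescop}

A \emph{homology handlebody} is a compact oriented $3$-manifold $H$ with the integral homology of a handlebody. Its \emph{Lagrangian} is the kernel of $H_1(\partial H;\mathbb{Q})\to H_1(H;\mathbb{Q})$. By the Mayer--Vietoris sequence, a closed connected surface cuts a homology sphere into two homology handlebodies.

\begin{thm}[Lescop \cite{Les98}; see also {\cite[Section 2]{Les04}}]\label{lescop}
Let $H$ and $K$ be disjoint homology handlebodies in an oriented homology sphere $\Sigma$. Let $H'$ and $K'$ be homology handlebodies with the same oriented boundaries and the same Lagrangians as $H$ and $K$, respectively. Form $\Sigma_H$, $\Sigma_K$ and $\Sigma_{HK}$ by replacing $H$ with $H'$, $K$ with $K'$, and both. If the triple cup product on $H^1(H\cup_\partial-H';\mathbb{Q})$ vanishes, then
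\[\lambda(\Sigma)-\lambda(\Sigma_H)-\lambda(\Sigma_K)+\lambda(\Sigma_{HK})=0.\]
\end{thm}

This is a special case of her formula, which expresses the left side as a bilinear pairing of the triple products of $H\cup_\partial-H'$ and $K\cup_\partial-K'$.

\begin{lemma}\label{triple}
If $Y$ is a homology cobordism between homology handlebodies $H$ and $H'$, then they have the same Lagrangian, and the triple cup product on $H^1(H\cup_\partial-H';\mathbb{Q})$ vanishes.
\end{lemma}

\begin{proof}
Use rational coefficients. Both Lagrangians equal the kernel of $H_1(\partial H)\to H_1(Y)$. Identify $H\cup_\partial-H'$ with $\partial Y$. The restriction $H^1(\partial Y)\to H^1(H)$ is injective, since
\[H^1(\partial Y,H)\cong H^1(H',\partial H')\cong H_2(H')=0.\]
As $H^1(Y)\to H^1(H)$ is an isomorphism, every class in $H^1(\partial Y)$ extends over $Y$. A product of three such classes comes from $H^3(Y)\cong H^3(H)=0$.
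\end{proof}

Now let a closed surface $S$, not necessarily connected, cut an oriented homology sphere $\Sigma$ into connected pieces $N_1,\dots,N_m$. Suppose we are given a homology cobordism $Y_i$ from each $N_i$ to a manifold $N_i'$. For $J\subset\{1,\dots,m\}$, form $\Sigma_J$ by replacing $N_i$ with $N_i'$ for all $i\in J$. The $Y_i$ with $i\in J$ and the products $N_i\times[0,1]$ with $i\notin J$ fit together into a homology cobordism from $\Sigma$ to $\Sigma_J$. So $\Sigma_J$ is a homology sphere, and it has an orientation that agrees with that of $\Sigma$ along $S$.

\begin{prop}\label{additive}
$\displaystyle\lambda(\Sigma_J)-\lambda(\Sigma)=\sum_{i\in J}\bigl(\lambda(\Sigma_{\{i\}})-\lambda(\Sigma)\bigr)$.
\end{prop}

\begin{proof}
Let $i$ and $k$ be distinct indices outside $J$. Every component of $S$ separates $\Sigma_J$, so the pieces are arranged in a tree. Some component of $S$ therefore cuts $\Sigma_J$ into homology handlebodies $H\supset N_i$ and $K\supset N_k$. Replacing $N_i$ with $N_i'$ changes $H$ by a homology cobordism, namely $Y_i$ extended by a product. The same is true of $K$ and $N_k$. Insert a collar between $H$ and $K$ to make them disjoint. Lemma \ref{triple} and Theorem \ref{lescop} give
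\[\lambda(\Sigma_{J\cup\{i,k\}})-\lambda(\Sigma_{J\cup\{k\}})=\lambda(\Sigma_{J\cup\{i\}})-\lambda(\Sigma_J).\]
So the change in $\lambda$ caused by replacing $N_i$ does not depend on which other pieces have been replaced. The formula follows.
\end{proof}

\subsection{The Four Boundaries}

\begin{proof}[Proof of Theorem \ref{casson}]
The set $C$ agrees with $A$ on $\Int B$ and with $B$ on $\Int A$, so it is a compact $4$-manifold. The Mayer--Vietoris sequence shows that it is a homology ball.

Choose a division $\Sigma=\partial M=P\cup_SQ$ as in (\ref{division}). Suppose first that $S$ is empty, say $\Sigma=P$. By (\ref{domain}) and connectedness, $\partial A=\Sigma$. Then $A$ is open and closed in $M$, so $A=M$ and $C=B$, and the formula holds.

Now assume $S\neq\emptyset$, and put
\[Q'=\partial A-\intr P,\qquad P'=\partial B-\intr Q.\]
Thus $\partial A=P\cup_SQ'$ and $\partial B=P'\cup_SQ$. We claim that $\partial C=P'\cup_SQ'$.

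A point of $Q'\cap\Sigma$ lies in $Q\subset\Int B$. A point of $Q'-\Sigma$ is not in $\Int A$, by (\ref{domain}), so it too lies in $\Int B$. Thus $Q'\subset\Int B$. Since $C$ agrees with $A$ there, $Q'\subset\partial C$. In the same way $P'\subset\Int A$ and $P'\subset\partial C$. A point of $P'\cap Q'$ lies in $\Int A\cap\partial A\subset\Sigma$, and hence in $P\cap Q$. So $P'\cap Q'=S$, and $P'\cup Q'$ is a nonempty closed $3$-manifold inside the connected $3$-manifold $\partial C$. This proves the claim.

By Lemma \ref{push}, applied to $A$ and to $B$, there are homology cobordisms from $Q$ to $Q'$ and from $P$ to $P'$. Take their components as the $Y_i$ in Proposition \ref{additive}. Replacing the components of $Q$ produces $\partial A$, replacing those of $P$ produces $\partial B$, and replacing all of them produces $\partial C$. The orientations are the boundary orientations, because $M,A,B,C$ coincide near $S$. Hence
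\[\lambda(\partial C)-\lambda(\Sigma)=\bigl(\lambda(\partial A)-\lambda(\Sigma)\bigr)+\bigl(\lambda(\partial B)-\lambda(\Sigma)\bigr),\]
which is the stated formula. The last assertion follows from $\lambda(S^3)=0$.
\end{proof}

\section{Mazur Manifolds and Other Examples}

\subsection{The Mazur Manifolds}

Akbulut and Kirby \cite{AK} showed that, up to orientation, $\partial\Ma$ is the Brieskorn sphere $\Sigma(2,5,7)$, and that another framing gives the boundary $\Sigma(2,3,13)$. Their notation is compared with Mazur's in \cite[Section 2]{CD}. We also need Casson's surgery formula \cite{AM}. It says that $1/k$ surgery on a knot in a homology sphere changes $\lambda$ by $\frac{k}{2}\Delta''(1)$, where $\Delta$ is the symmetrized Alexander polynomial with $\Delta(1)=1$.

\begin{lemma}\label{two}
The boundary of every Mazur manifold has Casson invariant $\pm2$.
\end{lemma}

\begin{proof}
Let $X$ be the exterior of Mazur's curve in $S^1\times S^2$ and let $m$ be its meridian. The curve meets $\{*\}\times S^2$ algebraically once, so $m$ is null-homologous in $X$. Choose the longitude $l$ whose Dehn filling is $\Sigma(2,3,13)$, and let $\kappa$ be the core of that filling. Then $\kappa$ has meridian $l$ and preferred longitude $m$. The boundaries of the Mazur manifolds are the fillings along $l+km$, that is, the $1/k$ surgeries on $\kappa$.

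Zero surgery on $\kappa$ is $S^1\times S^2$, so $\kappa$ has Alexander polynomial $1$. All these boundaries therefore have the same Casson invariant. Finally, $\Sigma(2,3,13)$ is obtained by $\pm1/2$ surgery on a trefoil, for which $\Delta''(1)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mazur}]
Part (a) follows from Theorem \ref{casson}, Lemma \ref{two} and Proposition \ref{PL}.

For pairwise coprime $p,q,r\geq2$, the homology sphere $\Sigma(p,q,r)$ is Seifert fibered over $S^2$ with three exceptional fibers. It is irreducible, is not $S^3$, and is not Haken \cite[Chapter VI]{Jac}. By Theorem \ref{haken} and Note \ref{onetame}, every compact contractible PL manifold that it bounds has the properties in (b). This applies to $\Ma$. By Casson and Harer \cite{CH}, infinitely many distinct Brieskorn spheres bound compact contractible smooth $4$-manifolds, which gives (c).
\end{proof}

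The sum formula also rules out decompositions with more than two pieces, and it applies to all spines at once.

\begin{cor}\label{many}
Neither a Mazur manifold nor any spine of one is a finite union of subpolyhedra $K_1,\dots,K_m$ such that every nonempty subfamily has collapsible (in particular, nonempty) intersection.
\end{cor}

\begin{proof}
Triangulate the Mazur manifold so that the $K_i$ are subcomplexes. For an acyclic subcomplex $K$, put $\nu(K)=\lambda(\partial N(K))$. This vanishes when $K$ is collapsible. If $K$, $L$ and $K\cap L$ are acyclic, then so is $K\cup L$, and Proposition \ref{PL} and Theorem \ref{casson} give
\[\nu(K\cup L)=\nu(K)+\nu(L)-\nu(K\cap L).\]
We claim that every union of the stated kind is acyclic and has $\nu=0$. This follows by induction on $m$, taking $K=K_1\cup\dots\cup K_{m-1}$ and $L=K_m$, because $K\cap L=\bigcup_{i<m}(K_i\cap K_m)$ is again of the stated kind. But if the union is the whole manifold or a spine, its regular neighborhood is homeomorphic to the manifold, and $\nu=\pm2$ by Lemma \ref{two}.
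\end{proof}

For $m=2$ and the dunce hat spine, this conclusion is due to Ancel and Sparks \cite{AS}.

\subsection{Further Examples and a Question}

By Freedman \cite{Fre}, every homology $3$-sphere bounds a compact contractible $4$-manifold. Theorem \ref{haken} applies to all of these, smoothable or not.

Neither of our two necessary conditions implies the other. The boundary connected sum of $\Ma$ with its mirror image has boundary with $\lambda=0$, but Theorem \ref{haken} shows that it is not an overlapping union of two balls. Indeed, the same holds for the sum of $\Ma$ with any compact contractible $4$-manifold. On the other hand, $+1$ surgery on the connected sum of two trefoils is Haken and has $\lambda=2$.

The theorems also give information about the known splitters. By \cite{Spa} and Proposition \ref{PL}, the Jester's manifolds have overlapping splittings.

\begin{cor}
The boundary of every Jester's manifold has Casson invariant zero, and all of its prime summands are Haken.
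\end{cor}

Both obstructions depend on the division (\ref{division}). For two wild balls that do not overlap, such a division need not exist, and our arguments do not decide the following.

\begin{ques}\label{wild}
If a compact contractible $4$-manifold has a splitting, must it have an overlapping splitting?
\end{ques}

By Note \ref{onetame} and Theorem \ref{mazur}, in any splitting of $\Ma$ neither ball could have a neighborhood that is a ball.

\end{document}
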